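# INVERTIBILITY IN GROUPOID $L^p$-OPERATOR ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a finitely generated group $\Gamma$ such that, for every $p\in(1,\infty)$ other than $2$, some band matrix is invertible on $\ell^p(\Gamma)$ although its inverse is not a norm limit of band matrices. As a consequence, the regular representations of a minimal étale groupoid, all of which are isometric, may fail to detect invertibility in its reduced $L^p$-operator algebra. We also prove that they do detect it for every amenable étale groupoid with compact unit space, and for every action of a weakly amenable group on a compact space.

*2020 Mathematics Subject Classification:* 47L10, 22A22, 46H15, 47B37.

## 1. Introduction

An operator built from multiplications and shifts becomes an infinite band matrix when it is restricted to an orbit, and one hopes to decide its invertibility from these matrices. On Hilbert space this is Karlovich's local-trajectory method [10]. Exel [6] gave the method a groupoid form: if $\mathcal G$ is a second-countable, Hausdorff, amenable étale groupoid with compact unit space $X$, and $a\in C^*(\mathcal G)$, then
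$$a\text{ is invertible}\iff\lambda_x(a)\text{ is invertible for every }x\in X,\tag{1.1}$$
where the $\lambda_x$ are the regular representations. He also asked what remains true without amenability. See [2, 5] for applications to Fredholm theory.

The operators in question act just as naturally on $L^p$. The corresponding algebra is the reduced $L^p$-operator algebra $F^p_r(\mathcal G)$ of [8], and there (1.1) contains two separate assertions. The first is that the inverses $\lambda_x(a)^{-1}$ are automatically uniformly bounded. For limit operators this was proved by Lindner and Seidel [11] on $\mathbb Z^N$, and by Špakula and Willett [20] on spaces with property A. The second is that uniformly bounded inverses come from an element of the algebra. This is automatic when $p=2$, because C\*-algebras are inverse-closed.

In its most basic form the second assertion concerns a single matrix. A matrix $B$ indexed by a metric space of bounded geometry has *propagation* at most $R$ if $B(x,y)=0$ whenever $d(x,y)>R$. A *band matrix* has bounded entries and finite propagation, and norm limits of band matrices are called *band-dominated*. Is the inverse of an invertible band matrix on $\ell^p$ band-dominated? The answer is affirmative on $\mathbb Z^N$ [18]. By the work of Špakula and Zhang [21] it is affirmative on spaces with property A, and on all spaces if $p=1$ or $\infty$. Ozawa [16] found quasi-local operators on $\ell^2$ that are not band-dominated, but these cannot be inverses of band matrices. As far as we know, the general question has remained open.

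Our main result, Theorem (5.2), answers it negatively for every remaining exponent. There is one finitely generated group $\Gamma$ on which, for each $p\ne1,2,\infty$, a symmetric stochastic band matrix has a resolvent that is bounded on $\ell^p(\Gamma)$ but is not band-dominated. Thus *band-dominated operators are inverse-closed on all spaces of bounded geometry exactly when $p\in\{1,2,\infty\}$*. The same theorem shows that (1.1) fails for a minimal subshift of $\Gamma$, even with uniformly bounded inverses. For $p=2$, by contrast, (1.1) holds for every minimal groupoid.

We begin with the positive side. Theorem (2.6) establishes (1.1) in $F^p_r(\mathcal G)$ for all amenable $\mathcal G$, with no countability assumption, and for arbitrary actions of weakly amenable groups, such as free groups. Corollary (2.7) is the resulting local-trajectory method on $L^p$. The tools are the partitions of unity of [20, 21], multipliers used as in [23], and a Baire category argument. Throughout, the algebra and the representations have the same exponent. Comparing different exponents is far more restrictive, as Omland's theorem on Hermitian groups shows [14].

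The counterexample rests on the following observation. For $p\neq2$, a high power $Q^d$ of a lazy random walk on a tree is invertible on $\ell^p$, yet its spectrum surrounds the origin. Its inverse is therefore not a limit of polynomials in $Q^d$. We build graphs that carry many independent copies of a Markov chain $P$ made from $Q^d$. A band matrix cannot adapt to all of these copies at once, so on average it acts on them as a polynomial in $P$.

We do not settle the case in which $X$ is a point, that is, whether $F^p_r(\Gamma)$ is inverse-closed in $B(\ell^p(\Gamma))$ for every group. Our matrices have variable coefficients.

## 2. Sufficient families of representations on $\ell^p$

▶ In this section $\mathcal G$ is a locally compact, Hausdorff, étale groupoid with compact unit space $X$. We fix $1<p<\infty$ and write $p'$ for the conjugate exponent.

Put $\mathcal G_x=s^{-1}(x)$. For $f\in C_c(\mathcal G)$, let $\lambda_x(f)$ be the operator on $\ell^p(\mathcal G_x)$ with matrix $\big(f(\gamma\eta^{-1})\big)_{\gamma,\eta}$. Suppose that a compact set $K$ is covered by $n$ bisections. A matrix $B$ on $\mathcal G_x$ supported where $\gamma\eta^{-1}\in K$ has at most $n$ nonzero entries in each row and column, so
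$$\|B\|\le n\sup_{\gamma,\eta}|B(\gamma,\eta)|.\tag{2.1}$$
The unital Banach algebra $F^p_r(\mathcal G)$ is the completion of $C_c(\mathcal G)$ under $\|f\|=\sup_x\|\lambda_x(f)\|$.

We shall use two elementary facts. First, right translation by $j\in\mathcal G_x$ intertwines $\lambda_{r(j)}$ and $\lambda_x$. Second, write $h_x$ for the restriction of $h\in C_c(\mathcal G)$ to $\mathcal G_x$. Every finitely supported vector has this form, and
$$x\mapsto\|\lambda_x(a)h_x-h'_x\|$$
is continuous for all $a\in F^p_r(\mathcal G)$ and $h,h'\in C_c(\mathcal G)$. For $a\in C_c(\mathcal G)$ this holds because $|a*h-h'|^p\in C_c(\mathcal G)$, and the general case follows by uniform approximation.

**2.2. Definition.** We consider two conditions on $\mathcal G$.

**(A)** For every compact $K\subseteq\mathcal G$ and $\delta>0$ there are a compact $L\subseteq\mathcal G$ and probability measures $\zeta_\gamma$ supported in $L\gamma$, for $\gamma\in\mathcal G$, such that $\|\zeta_{\kappa\gamma}-\zeta_\gamma\|_1\le\delta$ whenever $\kappa\in K$ and $s(\kappa)=r(\gamma)$.

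**(M)** There are a constant $C$ and a net $m_i\in C_c(\mathcal G)$, converging to $1$ uniformly on compact sets, with the following property. On each $\mathcal G_x$ one can write $m_i(\gamma\eta^{-1})=\langle\beta(\eta),\alpha(\gamma)\rangle$, where $\alpha$ and $\beta$ take values in a Hilbert space and $\sup\|\alpha\|\cdot\sup\|\beta\|\le C$.

**2.3. Proposition.** *Both conditions hold if $\mathcal G$ is amenable, or if it is the transformation groupoid of an action of a weakly amenable discrete group.*

*Proof.* Suppose that $\mathcal G$ is amenable [4, §5.6]. Given $K$ and $\delta$, there is a nonnegative $\mu\in C_c(\mathcal G)$ with sum $1$ on each $\mathcal G_x$ and with
$$\sum_{\eta\in\mathcal G_{r(\kappa)}}|\mu(\eta)-\mu(\eta\kappa)|\le\delta\qquad(\kappa\in K).$$
Then $\zeta_\gamma(j)=\mu(j\gamma^{-1})$ gives (A). The function $m(\kappa)=\sum_\eta\sqrt{\mu(\eta)\mu(\eta\kappa)}$ belongs to $C_c(\mathcal G)$, satisfies $m(\gamma\eta^{-1})=\langle\zeta_\eta^{1/2},\zeta_\gamma^{1/2}\rangle$, and is within $\delta$ of $1$ on $K$. This gives (M).

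For a discrete group, (M) is the definition of weak amenability and (A) is property A. Weakly amenable groups are exact, and exact groups have property A [4, Chapters 5 and 12]. Both conditions pull back from a group to its transformation groupoids. □

**2.4. Lemma.** *Assume* (A), *and let $a\in F^p_r(\mathcal G)$ and $\varepsilon>0$. There is a compact $L\subseteq\mathcal G$ such that each $\mathcal G_x$ carries functions $\varphi_j\ge0$, indexed by $j\in\mathcal G_x$ and supported in $L^{-1}j$, for which $\sum_j\varphi_j^p=1$ and the isometry $V\xi=(\varphi_j\xi)_j$ satisfies*
$$\|V\lambda_x(a)-(1\otimes\lambda_x(a))V\|\le\varepsilon.$$

*Proof.* With $\zeta$ as in (A), put $\varphi_j(\gamma)=\zeta_\gamma(j)^{1/p}$. Let $f$ be supported in a bisection contained in $K$. For $\kappa$ in this bisection, the vector $V\lambda_x(f)\xi-(1\otimes\lambda_x(f))V\xi$ has the value
$$f(\kappa)\big(\varphi_j(\kappa\gamma)-\varphi_j(\gamma)\big)\xi(\gamma)$$
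at $(j,\kappa\gamma)$, and it vanishes elsewhere. Since $|u^{1/p}-v^{1/p}|^p\le|u-v|$, its norm is at most $\|f\|_\infty\delta^{1/p}\|\xi\|$. Now approximate $a$ within $\varepsilon/3$ by a finite sum of such functions, and choose $K$ and $\delta$ accordingly. □

**2.5. Proposition.** *Assume* (A), *and let $a\in F^p_r(\mathcal G)$. Then $\|\lambda_x(a)\|$ attains its supremum on $X$, and $\inf_{\|\xi\|=1}\|\lambda_x(a)\xi\|$ attains its infimum.*

*Proof.* Fix $\theta=\pm1$, and put
$$\nu(x)=\inf_{\|\xi\|=1}\theta\|\lambda_x(a)\xi\|,\qquad\nu_0=\inf_X\nu.$$
By the two facts above, $\nu$ is constant on orbits and upper semicontinuous. Call a closed invariant set $F\subseteq X$ *full* if $\inf_F\nu=\nu_0$. We claim that the intersection of a decreasing chain $(F_i)$ of full sets is full.

Fix $\varepsilon$ and take $L$ from (2.4). Choose $x\in F_i$ and a unit vector $\xi$ with $\theta\|T\xi\|\le\nu_0+\varepsilon$, where $T=\lambda_x(a)$. The number $(\sum_j\|T\varphi_j\xi\|^p)^{1/p}$ is within $\varepsilon$ of $\|T\xi\|$, and $\sum_j\|\varphi_j\xi\|^p=1$. Hence some nonzero $\varphi_j\xi$ satisfies
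$$\theta\|T\varphi_j\xi\|\le(\nu_0+2\varepsilon)\|\varphi_j\xi\|.$$
Translating by $j^{-1}$, we obtain $y_i\in F_i$ and a unit vector $\xi_i$ supported in $L^{-1}\cap\mathcal G_{y_i}$, with $\theta\|\lambda_{y_i}(a)\xi_i\|\le\nu_0+2\varepsilon$. Pass to a subnet so that $y_i\to y\in\bigcap F_i$.

Let $\gamma_1,\dots,\gamma_n$ be the points of $L^{-1}\cap\mathcal G_y$. Choose $h^1,\dots,h^n\in C_c(\mathcal G)$ supported in disjoint open bisections, with $h^l=1$ near $\gamma_l$. By compactness of $L$, we eventually have $\xi_i=\sum_lt_{il}h^l_{y_i}$, where $(t_{il})_l$ is a unit vector in $\ell^p_n$. Along a further subnet these coefficients converge. Continuity then gives $\nu(y)\le\nu_0+2\varepsilon$, which proves the claim.

By Zorn's lemma there is a minimal full set $F$. Suppose that $\nu>\nu_0$ on $F$. Then $F$ is the union of the closed invariant sets $F\cap\{\nu\ge\nu_0+1/n\}$. By Baire's theorem one of them has nonempty interior $O$ in $F$. This interior is invariant, because $\mathcal G$ is étale. So $F\setminus O$ is a smaller full set, a contradiction. □

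**2.6. Theorem.** *Suppose that $\mathcal G$ is amenable, or that it comes from an action of a weakly amenable group. Then $a\in F^p_r(\mathcal G)$ is invertible if and only if every $\lambda_x(a)$ is invertible on $\ell^p(\mathcal G_x)$. Moreover $\|a\|=\max_x\|\lambda_x(a)\|$ for every $a$.*

*Proof.* The last assertion follows from (2.3) and (2.5). Suppose that every $T_x=\lambda_x(a)$ is invertible. By (2.5), $C_0=\sup_x\|T_x^{-1}\|$ is finite. Define
$$b(\gamma)=(T_x^{-1}e_x)(\gamma)\qquad(\gamma\in\mathcal G_x),$$
where $e_x$ is the basis vector at the unit $x$. By right translation, $T_x^{-1}$ has matrix $\big(b(\gamma\eta^{-1})\big)$.

The function $b$ is continuous. Indeed, given $x_0$ and $\varepsilon$, choose $h\in C_c(\mathcal G)$ with $\|T_xh_x-e_x\|<\varepsilon$ at $x=x_0$. This inequality persists for $x$ near $x_0$, and then $|b-h|\le C_0\varepsilon$ on $\mathcal G_x$.

Next take $L$ and $V$ from (2.4), and put $W(\xi_j)_j=\sum_j\varphi_j^{p-1}\xi_j$. Hölder's inequality gives $\|W\|\le1$, and $WV=1$. The operator $S_x=W(1\otimes T_x^{-1})V$ has norm at most $C_0$, and its matrix is supported where $\gamma\eta^{-1}\in L^{-1}L$. Also
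$$S_xT_x-1=W(1\otimes T_x^{-1})\big(VT_x-(1\otimes T_x)V\big),$$
so $\|S_x-T_x^{-1}\|\le C_0^2\varepsilon$.

Write $m_i\circ B$ for the entrywise product of $B$ with $\big(m_i(\gamma\eta^{-1})\big)$. By the Marcinkiewicz–Zygmund theorem, an operator on $\ell^p$ has the same norm on Hilbert-space-valued $\ell^p$. Hence (M) gives $\|m_i\circ B\|\le C\|B\|$. Since $m_ib\in C_c(\mathcal G)$ and $\lambda_x(m_ib)=m_i\circ T_x^{-1}$, we have
$$\|\lambda_x(m_ib)-T_x^{-1}\|\le(C+1)C_0^2\varepsilon+\|m_i\circ S_x-S_x\|.$$
The last term tends to zero uniformly in $x$, by (2.1). As $\varepsilon$ is arbitrary, the net $m_ib$ converges in $F^p_r(\mathcal G)$ to an inverse of $a$. The converse is clear. □

In a transformation groupoid $\Gamma\ltimes X$ we let $(g,x)$ have source $x$ and range $gx$. Thus $\lambda_x(f)$ acts on $\ell^p(\Gamma)$, and its $(hg,g)$ entry is $f(h,gx)$. Given a quasi-invariant Radon probability measure $\mu$ on $X$, define operators on $L^p(X,\mu)$ by
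$$U_g\xi=\Big(\frac{dg_*\mu}{d\mu}\Big)^{1/p}\xi\circ g^{-1},\qquad\pi(f)=\sum_hU_hf(h,\cdot).$$
The first assertion of the next result belongs to the family of isomorphism theorems studied in [1, 3].

**2.7. Corollary.** *Suppose that $\Gamma$ is amenable, that $\mu$ has full support, and that the points with trivial stabilizer are dense. Then $\pi$ extends isometrically to $F^p_r(\Gamma\ltimes X)$. Moreover $\pi(a)$ is invertible on $L^p(X,\mu)$ if and only if $\lambda_x(a)$ is invertible on $\ell^p(\Gamma)$ for every $x$.*

*Proof.* For finite nonempty $F\subseteq\Gamma$, define an isometry $V:L^p(X)\to L^p(X;\ell^p(\Gamma))$ by
$$(V\xi)(x)(g)=|F|^{-1/p}1_F(g)(U_g^{-1}\xi)(x).$$
Let $\Lambda(f)$ act as $\lambda_x(f)$ over each $x$. Then
$$\|\Lambda(f)V-V\pi(f)\|\le\sum_h\|f(h,\cdot)\|_\infty\big(|hF\triangle F|/|F|\big)^{1/p}.$$
Taking Følner sets gives $\|\pi(f)\|\le\|f\|$. The "if" part now follows from (2.6).

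Let $x$ have trivial stabilizer, and let $\eta\in\ell^p(\Gamma)$ be finitely supported. For a neighborhood $O$ of $x$, put $\xi_O=\mu(O)^{-1/p}\sum_g\eta(g)U_g1_O$. As $O$ shrinks, any finitely many of its translates become disjoint, so
$$\|\xi_O\|\to\|\eta\|,\qquad\|\pi(a)\xi_O\|\to\|\lambda_x(a)\eta\|.$$
Thus upper and lower norm bounds for $\pi(a)$ pass to $\lambda_x(a)$. By semicontinuity they do so for every $x\in X$, and in particular $\pi$ is isometric. The same argument applies to the transposed operators, which correspond to $p'$ and to the function $\gamma\mapsto f(\gamma^{-1})$. If $\pi(a)$ is invertible, then $\lambda_x(a)$ and its transpose are both bounded below, so $\lambda_x(a)$ is invertible. □

## 3. Markov matrices with a hole in the spectrum

From now on a finite set $Y$ carries its uniform probability measure, which does not affect operator norms. We write $E$ for the averaging projection on $L^p(Y)$ and $L^p_0(Y)$ for its kernel. A *Markov matrix* will mean a symmetric matrix with nonnegative entries and row sums $1$. It is a contraction on every $L^p$, and on a finite set it commutes with $E$.

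▶ In this section we fix $2<p<\infty$.

The first result uses the classical fact that a tree has non-real $\ell^p$-spectrum [7].

**3.1. Proposition.** *There are an integer $d\ge1$ and rational Markov matrices $S_n$ on finite sets $Y_n$ such that, with $Q_n=(2+S_n)/3$, every polynomial $F$ satisfies*
$$\max_{|z|\le(2/3)^d}|F(z)|\le\liminf_n\big\|F(Q_n^d)|_{L^p_0(Y_n)}\big\|.$$

*Proof.* Let $S$ be the simple random walk operator on the $3$-regular tree, and let $Q=(2+S)/3$. For $w\in\mathbb C$, a radial solution of $Sf=wf$ is given by
$$f(0)=1,\qquad f(1)=w,\qquad2f(j+1)-3wf(j)+f(j-1)=0.$$
When $w=0$, both characteristic roots have modulus $2^{-1/2}<2^{-1/p}$. The sphere of radius $j\geq1$ has $3\cdot2^{j-1}$ points, so $f\in\ell^p$ for all $w$ near $0$.

The spectrum of $Q$ on $\ell^p$ therefore contains a neighborhood of $2/3$. For large $d$ it contains the arc $\{\frac23e^{i\theta}:|\theta|\le\pi/d\}$, and then the spectrum of $Q^d$ contains the circle $|z|=(2/3)^d$. By the maximum principle, the left side of the asserted inequality is at most $\|F(Q^d)\|$.

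Let $Y_n$ consist of two disjoint copies of the ball of radius $n$ in the tree. Let $S_n$ have entry $1/3$ on each edge and diagonal entry $2/3$ at each leaf. If $\xi$ is finitely supported on the tree, then for large $n$ the vector $(\xi,-\xi)$ lies in $L_0^p(Y_n)$, and $F(Q_n^d)$ sends it to $(F(Q^d)\xi,-F(Q^d)\xi)$. The result follows. □

We need the hole to survive the passage to many independent copies. On $L^p(Y^k)$, define projections $\Pi_j$ by
$$D_w:=\big(E+w(1-E)\big)^{\otimes k}=\sum_{j=0}^kw^j\Pi_j.$$
They are mutually orthogonal on $L^2$. The range of $\Pi_0$ consists of the constants, and that of $\Pi_1$ consists of the functions $\sum_i\xi_i(y_i)$ with $E\xi_i=0$. The following estimate is known; its proof is the argument of Pisier [17] in the scalar case.

**3.2. Lemma.** *With $\rho=\exp(-\pi\cot(\pi/p))$, one has $\|\Pi_j\|\le\rho^{-j}$ on $L^p(Y^k)$, for all $Y$, $k$ and $j$.*

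*Proof.* The operator $D_w$ is a contraction on $L^2$ for $|w|\le1$, and on $L^\infty$ for $0\le w\le1$. For $\tau>0$ and $|\theta|\le\pi/2$, put $w(z)=\exp(-\tau e^{i\theta z})$. Then $|w(z)|\le1$ on the strip $0\le\operatorname{Re}z\le1$, and $w(z)\in[0,1]$ when $\operatorname{Re}z=0$.

Stein's interpolation theorem [22], applied at $z=2/p$, shows that $D_{e^{-u}}$ is a contraction on $L^p$ whenever $|\arg u|\le\pi/p$. Every $w$ with $|w|=\rho$ is such an $e^{-u}$. Cauchy's estimates complete the proof. □

▶ Fix a rational $t$ with $0<t\le\rho^2/(8\cdot3^d)$, and put
$$c=\frac{t}{2\cdot3^d},\qquad P_n=(1-t)E+tQ_n^d.$$
Each $P_n$ is a Markov matrix with strictly positive rational entries.

**3.3. Proposition.**

(i) *The operators $c+P_n^{\otimes k}$ are invertible on $L^p(Y_n^k)$, and their inverses are bounded uniformly in $n$ and $k$.*

(ii) *Every polynomial $q$ satisfies $\liminf_n\|1-q(P_n)(c+P_n)\|\ge1$, the norm being taken on $L^p(Y_n)$.*

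*Proof.* (i) Dropping the index $n$, we have $P^{\otimes k}=(Q^{\otimes k})^dD_t$. The contractions $S^{\otimes k}$ and $Q^{\otimes k}$ commute with the $\Pi_j$. By (3.2), it suffices to bound the inverse on the ranges of $\Pi_0$, $\Pi_1$ and $1-\Pi_0-\Pi_1$.

On the first range the operator is $c+1$.

On the second range $Q^{\otimes k}=(2+S^{\otimes k})/3$, because both sides send $\sum_i\xi_i(y_i)$ to $\sum_i(Q\xi_i)(y_i)$. This operator has an inverse of norm at most $3$. So on this range $P^{\otimes k}$ has an inverse of norm at most $3^d/t=1/(2c)$, and $c+P^{\otimes k}$ has an inverse of norm at most $1/c$.

On the third range
$$\|P^{\otimes k}\|\le\sum_{j\ge2}(t/\rho)^j\le2t^2/\rho^2\le c/2,$$
so $c+P^{\otimes k}$ has an inverse of norm at most $2/c$.

(ii) On $L^p_0(Y_n)$ we have $P_n=tQ_n^d$. Apply (3.1) to $F(z)=1-q(tz)(c+tz)$. This polynomial equals $1$ at $z=-c/t$, and $c/t<(2/3)^d$. □

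## 4. Graphs on which band matrices act as polynomials

We use the groups $H=SL_2(\mathbb F_q)$, for large primes $q$, with generators
$$g_1=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad g_2=\begin{pmatrix}1&0\\2&1\end{pmatrix}.$$
Their Cayley graphs are expanders [12], and their girth is at least a constant times $\log|H|$ [13]. In particular their diameter is $O(\log|H|)$, and the lazy random walk
$$U=\tfrac12+\tfrac18(g_1+g_1^{-1}+g_2+g_2^{-1})$$
has norm at most an absolute constant $\kappa<1$ on $L^2_0(H)$.

Let $Y$ be a finite set, $\Omega=Y^k$ and $\Theta=\Omega\times H$. The *label* of $x\in\Theta$ is its first component $\omega(x)=(\omega_1(x),\dots,\omega_k(x))$, and a *fiber* is the set of points with a given label. We let $H$ and $U$ act on the second component. An involution $\sigma$ of $\Theta$ makes $\Theta$ into a graph of degree at most $5$: join $x$ to $g_1^{\pm1}x$ and $g_2^{\pm1}x$, and also to $\sigma x$ when $\sigma x\ne x$. We identify $\sigma$ with its permutation matrix.

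Composition with $\omega$ and with $\omega_i$ defines isometries
$$J:L^p(\Omega)\to L^p(\Theta),\qquad J_i:L^p(Y)\to L^p(\Theta).$$
Their $L^2$-adjoints $J^*$ and $J_i^*$ are conditional expectations. Hence
$$\Phi(B)=\frac1k\sum_{i=1}^kJ_i^*BJ_i$$
is a unital contraction from $B(L^p(\Theta))$ to $B(L^p(Y))$, for every $p$.

**4.1. Proposition.** *Let $P$ be a Markov matrix on $Y$ with strictly positive entries, and let $R\ge1$ be an integer. One can choose $k$, $H$ and $\sigma$ so that the following hold for all $1\le p\le\infty$.*

(i) *The graph $\Theta$ is connected, its girth is as large as we please, and its diameter is at most an absolute constant times its girth.*

(ii) $\|J^*\sigma J-P^{\otimes k}\|\le1/R$.

(iii) *If $B$ is a matrix on $\Theta$ of propagation at most $r\le R$, there is a polynomial $q$ of degree at most $r$, with coefficients bounded by $6^r\|B\|$, such that*
$$\|\Phi(B)-q(P)\|\le\|B\|/R.$$

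*Proof.* Write $|A|_1$ for the sum of the moduli of the entries of a matrix $A$. It dominates all $L^p$ operator norms.

*Choice of $k$.* For $\omega,\omega'\in\Omega$, define a matrix on $Y$ by
$$K_{\omega,\omega'}(y,y')=\frac{|Y|}{k}\,\#\{i:\omega_i=y,\ \omega'_i=y'\}.$$
Put $M=P^{\otimes k}$. Suppose that $\omega$ is uniform and that $\omega'$ is obtained from it by $e$ steps of the chain $M$. The pairs $(\omega_i,\omega'_i)$ are then independent, with common law $P^e(y,y')/|Y|$. By the law of large numbers we may fix $k$ so that
$$\mathbb E\,|K_{\omega,\omega'}-P^e|_1\le\frac1{2R\cdot6^R}\qquad(0\le e\le R).\tag{4.1.1}$$
We now let $N=|H|$ tend to infinity. Constants implicit in $O(\cdot)$ may depend on $\Omega$.

*A random involution.* Let $n_{\omega\omega'}$ be the largest even integer not exceeding $NM(\omega,\omega')$. These numbers are symmetric in $\omega,\omega'$. So there are involutions $\tau$ of $\Theta$ that, for all $\omega,\omega'$, send exactly $n_{\omega\omega'}$ non-fixed points with label $\omega$ to points with label $\omega'$. Choose one uniformly at random. It fixes at most $2|\Omega|$ points in each fiber.

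Put $l=\lfloor c_1\log N\rfloor$. Here $c_1>0$ is an absolute constant, small enough that $6^l\le\sqrt N$ and that $l$ is less than the girth of the Cayley graph of $H$.

Condition on the restriction of $\tau$ to a $\tau$-invariant set $D$ of at most $2l$ points. The conditional law is invariant under conjugation by label-preserving permutations that fix $D$ pointwise. Consequently, for $x\notin D$, $y\in\Theta$ and $\omega'\in\Omega$, the conditional probabilities satisfy
$$\mathbb P(\tau x=y)=O(1/N),\qquad\mathbb P\big(\omega(\tau x)=\omega'\big)=M(\omega(x),\omega')+O(l/N).\tag{4.1.2}$$

*Following a word.* Call a word in $g_1^{\pm1},g_2^{\pm1},\tau$ *reduced* if no two consecutive letters are mutually inverse; in particular $\tau\tau$ is forbidden. There are at most $6^r$ words of length at most $r$. Let $e(w)$ be the number of letters $\tau$ in $w$.

Fix $x\in\Theta$ and a reduced word $w$ of length at most $l$. Follow the path from $x$ to $wx$, revealing values of $\tau$ only as they are needed. Each run of letters from $H$ traces a path without repetitions, by the choice of $l$.

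Suppose that no repetition has occurred when $\tau$ is about to be applied at a point $x'$. Since $w$ is reduced, all revealed points occur earlier on the path, so (4.1.2) applies to $x'$. Each point of the run that starts at $\tau x'$ determines $\tau x'$. Hence at most $(l+1)^2$ values of $\tau x'$ make this run meet the preceding path. Summing over the letters $\tau$, we find that

- the path has a repetition with probability $O(l^3/N)$;
- the law of $\omega(wx)$ is within $O(l^3/N)$ of $M^{e(w)}(\omega(x),\cdot)$ in total variation.

*Removing short cycles.* Call $x$ *bad* if some reduced word of length at most $l$ gives a path from $x$ with a repetition. This has probability $O(l^3/\sqrt N)$. Let $\sigma$ be the involution that fixes $x$ and $\tau x$ for every bad $x$, and agrees with $\tau$ elsewhere. The proportion $\beta$ of points at which $\sigma\ne\tau$ satisfies $\mathbb E\beta\to0$.

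A cycle of length at most $l$ in the graph defined by $\sigma$, a double edge included, would contain a $\sigma$-edge, and the endpoints of that edge would be bad. This is impossible, so the girth exceeds $l$.

Let $w_\sigma$ be the permutation obtained from $w$ by substituting $\sigma$ for $\tau$. If $w$ has length at most $R$, then $w_\sigma$ and $w$ differ on a proportion at most $R\beta$ of the points. Put
$$\Delta=\sum_w\frac1{|\Theta|}\sum_{x\in\Theta}\big|K_{\omega(x),\omega(w_\sigma x)}-P^{e(w)}\big|_1,$$
where $w$ runs over the reduced words of length at most $R$. Each term $|\cdot|_1$ here is at most $2|Y|$. So (4.1.1) and the preceding estimates give $\limsup_N\mathbb E\Delta\le1/(2R)$.

The $(\omega,\omega')$ entry of $J^*\sigma J$ is the proportion of the fiber of $\omega$ that $\sigma$ sends into the fiber of $\omega'$. Hence $\mathbb E|J^*\sigma J-M|_1\to0$. By Markov's inequality, for all large $N$ there is a choice of $\sigma$ with
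$$\Delta\le1/R,\qquad|J^*\sigma J-M|_1<\min\big\{1/R,\ \min_{\omega,\omega'}M(\omega,\omega')\big\}.$$
This proves (ii). It also shows that any two distinct fibers are joined by an edge. The diameter of $\Theta$ is thus at most $2\operatorname{diam}H+1$, and (i) follows.

*Proof of* (iii). For each pair $(x,y)$ at distance at most $r$, choose one reduced word $w$ of length at most $r$ with $y=w_\sigma x$. This lets us write
$$B(x,y)=\sum_{w:\ w_\sigma x=y}b_w(x),\qquad|b_w(x)|\le\|B\|,$$
using only reduced words of length at most $r$. From the definition of $\Phi$,
$$\Phi(B)=\frac1{|\Theta|}\sum_{x,y}B(x,y)K_{\omega(x),\omega(y)}=\sum_w\frac1{|\Theta|}\sum_xb_w(x)K_{\omega(x),\omega(w_\sigma x)}.$$
The polynomial
$$q(z)=\sum_w\Big(\frac1{|\Theta|}\sum_xb_w(x)\Big)z^{e(w)}$$
has the required degree and coefficients, and $|\Phi(B)-q(P)|_1\le\Delta\|B\|$. □

## 5. Isometric representations that do not detect invertibility

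We need the following theorem of Osajda [15]. Consider a sequence of finite connected graphs of uniformly bounded degree, whose girths increase sufficiently fast and whose ratios of diameter to girth are bounded. Then some finitely generated group has a Cayley graph containing an isometric copy of each of them.

There are countably many pairs $(P,R)$, where $P$ is a finite Markov matrix with strictly positive rational entries and $R\ge1$ is an integer. Enumerate them, and choose graphs $\Theta(P,R)$ by (4.1) with rapidly increasing girths. Let $\Gamma_0$ be the group that Osajda's theorem provides.

▶ Put $\Gamma=\Gamma_0\times\mathbb Z$, with the right-invariant word metric. We regard each $\Theta(P,R)$ as an isometrically embedded subset of $\Gamma_0\times\{0\}$. None of these choices depends on $p$.

The next proof uses the fact that averaging over an expander is band-dominated, as in [9]. The matrices $A_n$ are modeled on the zig-zag product [19].

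**5.1. Proposition.** *Let $2<p<\infty$. There are $c>0$, graphs $\Theta_n$ from our list, and Markov matrices $A_n$ on $\Theta_n$ such that, with $T_n=c+A_n$ acting on $L^p(\Theta_n)$:*

(i) *the $A_n$ have uniformly bounded propagation, and their entries lie in one finite set;*

(ii) *the $T_n$ are invertible and $\sup_n\|T_n^{-1}\|<\infty$;*

(iii) *no sequence of matrices $B_n$ of uniformly bounded propagation satisfies $\|B_n-T_n^{-1}\|\le1/8$ for all $n$.*

*Proof.* Take $c$ and $P_n$ from Section 3, and let $\Theta_n=\Theta(P_n,n)$. We omit the index $n$ from $k$, $J$, $J_i$, $U$, $\sigma$ and $\Phi$. Put
$$T_n'=c+JP_n^{\otimes k}J^*.$$
Its inverse is $J(c+P_n^{\otimes k})^{-1}J^*+c^{-1}(1-JJ^*)$. By (3.3.i), the norm of this inverse is bounded by a constant $C$ independent of $n$. Let $\delta=1/(8C+4)$.

The operator $U^L-JJ^*$ has norm at most $\kappa^L$ on $L^2$ and at most $2$ on $L^\infty$. By interpolation its norm on $L^p$ is at most $2\kappa^{2L/p}$. Define
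$$A_n=U^L\sigma U^L.$$
This Markov matrix has propagation at most $2L+1$, and its entries are integer multiples of $8^{-2L}$. By (4.1.ii),
$$\|T_n-T_n'\|\le4\kappa^{2L/p}+1/n.$$
Fix $L$ large and discard finitely many $n$, so that the right side is at most $\delta$. Then $T_n$ is invertible and $\|T_n^{-1}\|\le2C$. This proves (i) and (ii).

Suppose that matrices $B_n$ of propagation at most $r$ violate (iii). Then $\|B_n\|\le2C+1$. Since $\|T_n\|\le2$,
$$\|1-B_nT_n'\|\le\tfrac18\|T_n\|+(2C+1)\delta\le\tfrac12.$$
We have $T_n'J_i=J_i(c+P_n)$ for each $i$. Applying the unital contraction $\Phi$ therefore gives
$$\|1-\Phi(B_n)(c+P_n)\|\le\tfrac12.$$

For $n\ge r$, (4.1.iii) provides polynomials $q_n$ with $\|\Phi(B_n)-q_n(P_n)\|\to0$. They have degree at most $r$ and uniformly bounded coefficients, so a subsequence converges to a polynomial $q$. Along this subsequence
$$\limsup\|1-q(P_n)(c+P_n)\|\le\tfrac12,$$
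which contradicts (3.3.ii). □

It remains to place these blocks in the group.

**5.2. Theorem.** *The finitely generated group $\Gamma$ has the following properties for every $p\in(1,\infty)$ with $p\ne2$.*

(i) *There are a symmetric stochastic band matrix $A$ on $\Gamma$ and a number $c>0$ such that $c+A$ is invertible on $\ell^p(\Gamma)$, while $(c+A)^{-1}$ is not a norm limit of band matrices.*

(ii) *There are a minimal subshift $X$ of $\Gamma$ over a finite alphabet and an element $a\in C_c(\Gamma\ltimes X)$ such that every $\lambda_x(a)$ is invertible on $\ell^p(\Gamma)$ and $\sup_x\|\lambda_x(a)^{-1}\|<\infty$, while $a$ is not invertible in $F^p_r(\Gamma\ltimes X)$.*

*Proof.* Assume first that $p>2$. Take the data of (5.1), reindexed by $n\ge1$.

For each $n$, and in each coset $\Gamma_0\times\{j\}$ with $j\equiv2^{n-1}\pmod{2^n}$, choose a maximal family of pairwise disjoint right translates of $\Theta_n$. Different values of $n$ use different cosets. By maximality, for each $n$ there is a radius $R_n$ such that every ball of radius $R_n$ in $\Gamma$ contains one of the chosen translates of $\Theta_n$.

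Let $A$ be the block-diagonal matrix that equals $A_n$ on each chosen translate of $\Theta_n$, and the identity on the remaining points. By (5.1.i) it is a symmetric stochastic band matrix, and by (5.1.ii) the matrix $T=c+A$ is invertible on $\ell^p(\Gamma)$. If a band matrix were within $1/8$ of $T^{-1}$, its compressions to the blocks would contradict (5.1.iii), because the blocks are isometrically embedded. This proves (i).

Let $D$ be a ball about the identity $1\in\Gamma$ whose radius bounds the propagation of $T$. The formula
$$x_0(g)=\big(T(hg,g)\big)_{h\in D}$$
defines a configuration $x_0$ on $\Gamma$ with values in a finite alphabet. Let $\Gamma$ act on configurations by $(gx)(g')=x(g'g)$, and let $X$ be a minimal nonempty closed invariant subset of the orbit closure of $x_0$. Define $a(h,x)=x(1)_h$ for $h\in D$, and $a(h,x)=0$ otherwise. Then $a\in C_c(\Gamma\ltimes X)$, and the $(hg,g)$ entry of $\lambda_x(a)$ is $x(g)_h$.

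Fix $x\in X$. Any finitely many columns of $\lambda_x(a)$ agree with the corresponding columns of a single right translate of $T$. This has two consequences.

First, $\lambda_x(a)$ is symmetric, and it is bounded below by $\|T^{-1}\|^{-1}$ on finitely supported vectors, both in $\ell^p$ and in $\ell^{p'}$. Hence it is invertible on $\ell^p(\Gamma)$, with $\|\lambda_x(a)^{-1}\|\le\|T^{-1}\|$.

Second, looking at a ball of radius $R_n$, we see that $\lambda_x(a)$ has $T_n$ as a direct summand on some right translate of $\Theta_n$. This holds for every $n$, so (5.1.iii) shows that $\lambda_x(a)^{-1}$ is not band-dominated. Every operator in $\lambda_x\big(F^p_r(\Gamma\ltimes X)\big)$ is band-dominated, and therefore $a$ is not invertible.

For $1<p<2$, use the objects constructed for $p'$. The matrices $T$ and $\lambda_x(a)$ are symmetric. Transposition from $\ell^{p'}$ to $\ell^p$ preserves norms, inverses and propagation, so the same conclusions follow. □

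In (ii), the function $x\mapsto\|\lambda_x(b)\|$ is invariant and lower semicontinuous for each $b\in F^p_r(\Gamma\ltimes X)$, and so it is constant by minimality. Every regular representation is thus isometric, and yet together they do not detect invertibility. For C\*-algebras, a family of representations that attains every norm always detects invertibility, by a theorem of Roch (see [6, Section 3]).
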